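\documentclass[11pt,a4paper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{AoK}{Assumptions on the kernel}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Optimal monotonicity testing in sublinear time:\\
a short proof by isotonic medians}
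\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Munk showed that a randomized test, FOMT, detects non-monotone
regression functions at the minimax rate over H\"older classes of order
$\beta\in(0,2]$, often in sublinear time. We give a short, self-contained proof
for the same test, with the same bandwidth and critical values. It rests on two
observations. First, wherever a sequence is far from its isotonic median fit,
half of an adjacent interval witnesses a violation of monotonicity. This can be
read off the max--min formula for the fit. Second, a negative derivative can be
detected from points about one bandwidth apart, so the power of the test depends
on the estimator only through its uniform error. One proposition then gives the
separation rate and the runtime, for all $\beta\in(0,2]$ and for both known and
unknown smoothness. The matching lower bound is a second moment calculation.
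\end{abstract}

\section{Introduction}
Many scientific models predict the direction of an effect without predicting its
form. A larger dose should not lower a response, for example, and economic
theory makes many predictions of the same kind \cite{Che}. Checking one of them
amounts to testing whether a regression function is monotone. For large samples,
the cost of the test matters along with its power.

We work with observations
\begin{equation}\label{e:model}
Y_i=f(x_i)+\sigma\xi_i,\qquad x_i=i/n,\qquad i\in[n]=\{1,\dots,n\},
\end{equation}
where $n\ge2$, the $\xi_i$ are independent standard normal variables, and
$\sigma>0$ is known. Fix $\beta\in(0,2]$ and $L>0$, and put
$p=\ceil\beta-1\in\{0,1\}$. The signal belongs to the H\"older class
\[
\Sigma(\beta,L)=\bigl\{f:[0,1]\to\R \;\big|\;
|f^{(p)}(x)-f^{(p)}(y)|\le L|x-y|^{\beta-p}\text{ for all }x,y\bigr\}.
\]
With $\mathcal M$ the set of nondecreasing functions on $[0,1]$, the null
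hypothesis is $H=\Sigma(\beta,L)\cap\mathcal M$. For $\delta>0$, the alternative
$\F_\beta(\delta)$ consists of those $f\in\Sigma(\beta,L)$ for which
\[
f(a)-f(b)\ge\delta\text{ for some }a<b\quad(\text{if }p=0),\qquad
f'(z)\le-\delta\text{ for some }z\quad(\text{if }p=1).
\]

\subsection{Related work}
Rate-optimal tests of monotonicity were constructed by D\"umbgen and Spokoiny
\cite{DS} for $\beta\in\{1,2\}$, by Baraud, {\it et al.}~\cite{BHL} for
$\beta\le1$, by Chetverikov \cite{Che} for $1<\beta\le2$, and by Akakpo,
{\it et al.}~\cite{ABD} for $\beta\le2$. These tests read the whole sample. Li,
Liu and Munk \cite{LLM} reached the same rates with their Fast and Optimal
Monotonicity Test (FOMT), which compares local polynomial estimates at randomly
chosen pairs of points and can stop early. Theirs is the only proof of this
result that we know.

The sampling scheme comes from the spot-checkers of Erg\"un,
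{\it et al.}~\cite{EKKRV}. So does the idea of counting \emph{heavy} points,
which are out of order with half of an adjacent interval; see also Ailon,
{\it et al.}~\cite{ACCL}. A version with a margin, on a continuous domain, is
developed in \cite{LLM}. The max--min formula that we use belongs to a different
literature, that of isotonic median regression \cite{RW,CRWC}.

\subsection{Our contribution}
We reprove the minimax theorem \cite[Theorem~2.3]{LLM}, together with the level
and runtime guarantees that accompany it \cite[Theorems~2.2 and~3.1]{LLM}. The
adaptive results \cite[Theorems~4.6 and~4.7]{LLM} follow from the same argument.
Runtimes are expressed through the following quantity.

\begin{definition}[Exceedance fractions, \cite{LLM}]
For $\gamma>0$, and with $\lambda$ the Lebesgue measure on $[0,1]$, put
\[
\eps_{0,\gamma}(f)=\inf_{g\in\mathcal M}\lambda\{|f-g|>\gamma\},
\qquad \eps_{1,\gamma}(f)=\lambda\{f'\le-\gamma\}.
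\]
\end{definition}

The proof differs from that of \cite{LLM} in three respects, summarized in
Table~\ref{t:compare}.
\begin{enumerate}[label=\roman*.]
\item \emph{An explicit monotone fit.} For $\beta\le1$, we compare $f(x_i)$ with
\[
g_i=\max_{a\le i}\,\min_{b\ge i}\,\operatorname{median}\{f(x_a),\dots,f(x_b)\}.
\]
The formula shows at once that $g$ is nondecreasing, and that $i$ is heavy
whenever $f(x_i)$ is far from $g_i$. This one sequence gives both the separation
rate and the runtime.

\item \emph{Slopes as differences.} For $\beta>1$, the argument of \cite{LLM}
detects a violation at neighbouring design points. This requires the correlation
of neighbouring estimates, positive weights and a separate treatment of the
boundary. But FOMT also compares points about one bandwidth apart. At that
distance a detectable slope produces a difference that exceeds the uniform
estimation error, so none of these tools is needed for the power.

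\item \emph{One argument for all cases.} Since only a uniform error bound is
used, the estimator may depend on the sampled pairs in any way. Hence
Proposition~\ref{p:main} covers a data-driven bandwidth as well.
\end{enumerate}

\begin{table}[ht]
\centering\small
\caption{The steps of the two proofs.}\label{t:compare}
\smallskip
\begin{tabular}{p{.2\textwidth}p{.44\textwidth}p{.26\textwidth}}
\toprule
Step & In \cite{LLM} & Here\\
\midrule
Counting heavy points & Helly selection, a greedy monotone approximation,
measurability, a three-case estimate, expansions of sets &
Lemma~\ref{l:heavy}\\[2pt]
Power & Four arguments ($\beta\le1$ or $\beta>1$, known or unknown) &
Proposition~\ref{p:main}\\[2pt]
Lower bound & Two bump shapes and a weak law for triangular arrays &
One shape and a variance\\
\bottomrule
\end{tabular}
\end{table}

The other ingredients are not new, and we prove them in the form needed. They
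are the usual bounds on local polynomial weights \cite[Section~1.6]{Tsy}, the
second moment method \cite{IS}, and Lepskii's comparison of bandwidths
\cite{Lep}. Our proof of the level is a shortened form of the one in \cite{LLM}.
We do not optimize the constant in the lower bound, and we do not revisit the
extension to unknown $\sigma$.

\subsection{Outline and notation}
Section~\ref{s:test} describes FOMT and states its statistical guarantees.
Sections~\ref{s:comp} and~\ref{s:adapt} concern runtime and adaptation. The main
argument is in Appendices~\ref{a:heavy} and~\ref{a:main}.
Appendix~\ref{a:lpe} treats the estimator, and Appendix~\ref{a:proofs} deduces
the theorems.

We write $f_i=f(x_i)$, use $\wedge$ and $\vee$ for minimum and maximum, and set
\[
\eta(h)=\sigma\sqrt{\frac{\log n}{nh}},\qquad
\Delta_{\beta,n}=\Bigl(\frac{\log n}{n}\Bigr)^{\frac{\beta-p}{2\beta+1}}.
\]
The level $\alpha\in(0,1)$ is fixed. Implied constants, and the meaning of
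``large $n$'', may depend on the fixed parameters but not on $f$. Arithmetic
operations, kernel evaluations and random draws cost one step each.

\section{The testing procedure for known
\texorpdfstring{$(\beta,L)$}{(beta, L)}}\label{s:test}
All definitions in this section are those of \cite{LLM}, in condensed notation.

\begin{AoK}
The function $K:\R\to[0,K_{\max}]$ is symmetric, $L_K$-Lipschitz and supported
in $[-1,1]$, with $K(0)>0$ and $\int K=1$. We put $\mu_2=\int K^2$.
\end{AoK}

Let $U(u)=1$ for order zero and $U(u)=(1,u)^\top$ for order one, and put $F=UK$
and $G=UU^\top K$. For a bandwidth $h$, write $m=nh$. The local polynomial
estimate of $f_i$ is $\hat f_i=\sum_{k=1}^n w_{ik}Y_k$, where
\begin{equation}\label{e:weights}
w_{ik}=\frac1m\,U(0)^\top B_i^{-1}F\Bigl(\frac{k-i}m\Bigr),\qquad
B_i=\frac1m\sum_{t=1-i}^{n-i}G\Bigl(\frac tm\Bigr).
\end{equation}
The test is calibrated with a constant $\lambda_0>0$ such that
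\begin{equation}\label{e:E}
nh\ge1/2\quad\text{and}\quad\lambda_{\min}(B_i)\ge\lambda_0
\ \text{ for all }i\in[n].\tag{E}
\end{equation}
Such a constant exists for large $n$ (Remark~\ref{r:lambda}). Like the proofs in
\cite{LLM}, we assume \eqref{e:E} throughout. Put
\[
A_1=16K_{\max}/\lambda_0,\qquad A_2=8\ceil\beta(2K_{\max}+L_K)/\lambda_0.
\]
FOMT uses order $p$ and the bandwidth $h=h_n\asymp(\log n/n)^{1/(2\beta+1)}$
that solves
\begin{equation}\label{e:bw}
Lh^\beta=\frac{\sqrt{\ceil\beta\mu_2/\beta}}{4K_{\max}}\;\eta(h).
\end{equation}

\begin{definition}[Round]\label{d:round}
Let $R=\ceil{20\log n}$. A \emph{round} draws $I$ uniformly from $[n]$ and lists
pairs as follows, all draws being independent.
\begin{enumerate}[label=(\roman*)]
\item If $I<n$, then for each $0\le k\le\ceil{\log_2(n-I)}$ it lists $R$ pairs
$(I,I+J)$, with $J$ uniform on $[2^k\wedge(n-I)]$.
\item If $I>1$, then for each $0\le k\le\ceil{\log_2(I-1)}$ it lists $R$ pairs
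$(I-J,I)$, with $J$ uniform on $[2^k\wedge(I-1)]$.
\end{enumerate}
\end{definition}

FOMT performs up to $r=\ceil{2\log(2/\alpha)/h}$ rounds, independently of each
other and of the data. It stops and rejects, written $\Phi=1$, at the first
listed pair $(i,j)$ with $\hat f_i-\hat f_j\ge q_{ij}$. Here
\begin{equation}\label{e:q}
\begin{gathered}
q_{ij}=s_{ij}\sqrt{2\log(N/\alpha)}
+A_1Lh^\beta\,\1\bigl\{\{x_i,x_j\}\not\subseteq[h,1-h]\bigr\},\\
s_{ij}=\frac{\sigma A_1}{\sqrt m}\Bigl(1\wedge\frac{A_2(j-i)}m\Bigr),
\qquad N=40\,r\log n\,\log_2n .
\end{gathered}
\end{equation}
These are the critical values of \cite[Appendix~F]{LLM}. The maxima in the
constants there simplify because $A_1\ge5$ (Lemma~\ref{l:lpe}); in particular,
their $W$ equals $A_1^2$. In the same notation, their detection threshold is
\begin{equation}\label{e:gamma}
\gamma_n=\begin{cases}
(A_1+4)Lh^\beta+(2+\sqrt6)A_1\eta(h),&p=0,\\
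4Lh^{\beta-1}+4A_1A_2\,\eta(h)/h,&p=1.
\end{cases}
\end{equation}
By \eqref{e:bw}, the ratio $\gamma_n/\Delta_{\beta,n}$ does not depend on $n$.

\begin{theorem}[Type I error]\label{t:level}
For every $n$ satisfying \eqref{e:E}, we have
$\sup_{f\in H}\P_f(\Phi=1)\le\alpha$.
\end{theorem}

\begin{theorem}[Minimax optimality]\label{t:minimax}
Let $C=2\gamma_n/\Delta_{\beta,n}$. There is a constant $c\in(0,C)$ such that:
\begin{enumerate}[label=(\roman*)]
\item Upper bound:
\[
\liminf_{n\to\infty}\ \inf_{f\in\F_\beta(C\Delta_{\beta,n})}\P_f(\Phi=1)
\ge1-\alpha.
\]
\item Lower bound: every sequence of possibly randomized tests $\Psi$ with
$\limsup_{n}\sup_{f\in H}\P_f(\Psi=1)\le\alpha$ satisfies
\[
\limsup_{n\to\infty}\ \inf_{f\in\F_\beta(c\Delta_{\beta,n})}\P_f(\Psi=1)
\le\alpha.
\]
\end{enumerate}
\end{theorem}

The separation $2\gamma_n$ in (i) is slightly smaller than the value
$2\gamma_n+2Lh^{\beta-p}$ used in \cite{LLM}.

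\section{Computational complexity}\label{s:comp}
\begin{theorem}[Computation]\label{t:time}
FOMT always stops within $O(n(\log n)^2)$ steps. For large $n$ and every
$f\in\F_\beta(C\Delta_{\beta,n})$, with probability at least $1-\alpha$ it
rejects within
\begin{equation}\label{e:time}
O\Bigl(\eps_{p,\gamma_n}(f)^{-1}\,n^{\frac{2\beta}{2\beta+1}}
(\log n)^{\frac{4\beta+3}{2\beta+1}}\Bigr)
\end{equation}
steps.
\end{theorem}

\begin{remark}[Saving a logarithm]
The proofs of Theorems~\ref{t:level}, \ref{t:minimax} and~\ref{t:time} work for
any $R$ with $3\le R\le\ceil{20\log n}$. Taking $R=3$ keeps the statistical
guarantees and divides both runtime bounds by $\log n$.
\end{remark}

\section{Adaptivity}\label{s:adapt}
For unknown $\beta$, the test A-FOMT of \cite{LLM} uses the estimates
$\hat f_{\ell,i}$ of order one with bandwidths
\[
h_\ell=4^{\ell-1}/n,\qquad
1\le\ell\le M=\floor[\big]{\log_4\bigl(n^{4/5}(\log n)^{1/5}\bigr)}.
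\]
If $x_i$ is the only design point with positive kernel weight, then
$\hat f_{\ell,i}=Y_i$, and we read \eqref{e:weights} with order zero. The
constant $\lambda_0$ is now one for which \eqref{e:E} holds at all these
bandwidths. Fix $\kappa>1+2K_{\max}/\sqrt{\mu_2}$ and put
\begin{equation}\label{e:tau}
\tau_\ell=\kappa\sqrt{32\mu_2}\;\eta(h_\ell)/\lambda_0,
\qquad\text{so that}\qquad \tau_\ell\ge A_1\eta(h_\ell)/2 .
\end{equation}
A-FOMT performs up to $r\asymp n/\log n$ rounds. In each round, with $\A$ the
set of indices in the listed pairs, it does the following.
\begin{enumerate}[label=\roman*.]
\item It computes $(\hat f_{\ell,i})_{i\in\A}$ for $\ell=1,2,\dots$, until
$\max_{i\in\A}|\hat f_{\ell,i}-\hat f_{k,i}|>4\tau_k$ for some $k<\ell$. It then
sets $\bar\ell=\ell-1$. If this never happens, it sets $\bar\ell=M$.
\item It rejects if a listed pair has
$\hat f_{\bar\ell,i}-\hat f_{\bar\ell,j}\ge s_{ij}\sqrt{2\log(N/\alpha)}$, where
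$s_{ij}$ and $N$ are given by \eqref{e:q} with $h=h_{\bar\ell}$ and the present
$r$.
\end{enumerate}
Fix $c_0>0$ and write $b_{\ell,i}=\E\hat f_{\ell,i}-f_i$. We call $f$
\emph{self-similar} if $\max_{i\in\A}|b_{\ell,i}|\ge c_0h_\ell^\beta$ for all
$\ell\le M$ and all $\A\subseteq[n]$ with $|\A|\ge(\log n)^2$. This is the lower
bound on the bias assumed in \cite{LLM}, with its constants made explicit.

\begin{theorem}[Adaptation]\label{t:adapt}
A-FOMT always stops within $O(n^{9/5}(\log n)^{6/5})$ steps. For each
$\beta\in(0,2]$ and $L>0$ there is a constant $C'$ such that the following holds
with $\gamma_n'=C'\Delta_{\beta,n}$. For large $n$ and every
$f\in\F_\beta(2\gamma_n')$, with probability at least $1-\alpha$, A-FOMT rejects
within
\[
O\bigl(\eps_{p,\gamma_n'}(f)^{-1}\,n^{4/5}(\log n)^{11/5}\bigr)
\]
steps. If $f$ is self-similar, this bound improves to \eqref{e:time}, with
$\gamma_n'$ in place of $\gamma_n$.
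\end{theorem}

As in \cite{LLM}, this statement concerns the power and the runtime of A-FOMT,
and makes no claim about its level.

\appendix

\section{Exceedance fractions and heavy indices}\label{a:heavy}
\begin{definition}
Let $\theta>0$. A pair $i<j$ in $[n]$ is a \emph{$\theta$-drop} if
$f_i-f_j\ge\theta$. An index $i$ is \emph{$\theta$-heavy} if at least half of
the pairs $(i,i+t)$, $t\in[d]$, are $\theta$-drops for some $1\le d\le n-i$, or
at least half of the pairs $(i-t,i)$, $t\in[d]$, are $\theta$-drops for some
$1\le d\le i-1$.
\end{definition}

\begin{lemma}\label{l:heavy}
Let $\theta>0$, $2/n\le h\le1/6$ and
\begin{equation}\label{e:cond}
\gamma h^p\ge\theta+(2+3p)Lh^\beta .
\end{equation}
Then every $f\in\F_\beta(2\gamma)$ has at least
$n\bigl(h\vee\eps_{p,\gamma}(f)\bigr)$ indices that are $\theta$-heavy.
\end{lemma}

\begin{proof}
Call $((i-1)/n,i/n]$ the \emph{cell} of $i$. Note that an interval
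$(u,u+2h]\subseteq(0,1]$ contains at least $\floor{2nh}\ge nh$ design points.

\medskip
{\sc Case $p=0$.} Let $\med(a,b)$ be a median of $f_a,\dots,f_b$, and set
\[
g_i=\max_{1\le a\le i}\ \min_{i\le b\le n}\ \med(a,b),
\qquad S=\{i\in[n]:|f_i-g_i|\ge\theta\}.
\]
The sequence $g$ is nondecreasing, because the range of the maximum grows with
$i$ and the range of the minimum shrinks.

Every $i\in S$ is heavy. If $g_i\le f_i-\theta$, the choice $a=i$ shows that
$\med(i,b)\le f_i-\theta$ for some $b$. So at least half of $f_i,\dots,f_b$ are
at most $f_i-\theta$, and $f_i$ is not among them. If $g_i\ge f_i+\theta$, a
maximizing $a$ and the choice $b=i$ give $\med(a,i)\ge f_i+\theta$, and the same
reasoning applies on the left.

Extend $g$ to the nondecreasing step function equal to $g_i$ on the cell of $i$.
On the cell of any $i\notin S$ we have $|f-g|<\theta+Ln^{-\beta}\le\gamma$.
Hence $|S|\ge n\,\eps_{0,\gamma}(f)$.

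Finally, take $u<v$ with $f(u)-f(v)\ge2\gamma$. Since
$L(v-u)^\beta\ge2\gamma\ge4Lh^\beta$, we have $v-u\ge4h$. If $x_i\in(u,u+2h]$
and $x_j\in(v-2h,v]$, then $g_i\le g_j$, whereas
$f_i-f_j\ge2\gamma-4Lh^\beta\ge2\theta$. So $i\in S$ or $j\in S$. It follows
that $S$ contains all indices from one of the two intervals, and $|S|\ge nh$.

\medskip
{\sc Case $p=1$.} The set $Z=\{f'\le-\gamma\}$ is nonempty. Let $S$ consist of
all $i$ for which $x_i$ is within distance $2h$ of $Z$. Then $|S|\ge nh$. The
cells of $S$ cover $Z\setminus\{0\}$, so also $|S|\ge n\,\eps_{1,\gamma}(f)$.

Let $i\in S$. Within distance $3h$ of $x_i$ we have
$f'\le-\gamma+5Lh^{\beta-1}\le-\theta/h$. Put $d=2\ceil{nh}\le3nh\le n/2$. There
are $d$ further design points on at least one side of $x_i$. The farther half of
these $d$ points lie at distance between $h$ and $3h$ from $x_i$, so each forms
a $\theta$-drop with $i$. Thus $i$ is heavy.
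\end{proof}

\section{The main argument}\label{a:main}
\begin{proposition}\label{p:main}
Let $\theta,h,\gamma$ and $f$ be as in Lemma~\ref{l:heavy}, and put
\[
\rho=h\vee\eps_{p,\gamma}(f),\qquad r_*=\ceil{2\log(2/\alpha)/\rho}.
\]
Consider a test that uses $r\ge r_*$ independent rounds and rejects at the first
listed pair with $\tilde f_i-\tilde f_j\ge\tilde q_{ij}$. The estimates and
thresholds may depend arbitrarily on the data and on the round. Suppose that,
with probability at least $1-\delta$, all listed pairs satisfy
\begin{equation}\label{e:budget}
|\tilde f_i-f_i|+|\tilde f_j-f_j|+\tilde q_{ij}\le\theta .
\end{equation}
Then the test rejects within $r_*$ rounds with probability at least
$1-\alpha/2-\delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:heavy}, a round starts at a heavy index with probability at
least $\rho$. Given such a start, take the side and the length $d$ that make it
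heavy, and the least $k$ with $2^k\ge d$. For this side and this $k$, the offset
$J$ is uniform on $[d']$ for some $d\le d'\le2d$. Each of the $R\ge3$ draws
therefore gives a $\theta$-drop with probability at least $1/4$. At least one of
them does so with probability at least $1-(3/4)^3>1/2$.

Hence the first $r_*$ rounds list no $\theta$-drop with probability at most
$(1-\rho/2)^{r_*}\le\alpha/2$. Under \eqref{e:budget}, every listed
$\theta$-drop has $\tilde f_i-\tilde f_j\ge\tilde q_{ij}$.
\end{proof}

\section{Local polynomial estimators}\label{a:lpe}
Write $w_i=(w_{ik})_{k\in[n]}$, and recall that $m=nh$.

\begin{lemma}\label{l:lpe}
Assume \eqref{e:E}. Let $f\in\Sigma(\beta,L)$, and let the order be at least
$p$. Then $5\le A_1\le A_2$, and:
\begin{enumerate}[label=(\roman*)]
\item $\norm{w_i}_1\le A_1/2$ and $\norm{w_i}_2\le A_1/(4\sqrt m)$. For order
zero, $\norm{w_i}_1=1$.
\item $|\E\hat f_i-f_i|\le\norm{w_i}_1Lh^\beta$.
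\item With probability at least $1-1/n$, we have
$\max_i|\hat f_i-\E\hat f_i|\le A_1\eta(h)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only indices with $|k-i|<m$ contribute to \eqref{e:weights}, and there are at
most $3m$ of them. So $\lambda_0\le(B_i)_{11}\le3K_{\max}$, which gives
$A_1\ge5$. The inequality $A_1\le A_2$ holds by definition.

Each weight is at most $\sqrt2K_{\max}/(\lambda_0m)=\sqrt2A_1/(16m)$ in absolute
value. For order zero, the weights are nonnegative and sum to one. This
proves~(i).

By \eqref{e:weights}, $\sum_kw_{ik}U((k-i)/m)=U(0)$. The weights therefore
reproduce the Taylor polynomial of $f$ of degree $p$ at $x_i$. Within distance
$h$ of $x_i$ the remainder is at most $Lh^\beta$, which proves~(ii).

Part (iii) follows from (i), the bound $\P(|\xi_1|>2\sqrt{\log n})\le n^{-2}$
and a union bound.
\end{proof}

\begin{remark}[Existence of $\lambda_0$]\label{r:lambda}
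For $h\le1/2$, the matrix $B_i$ dominates one of the two sums
$m^{-1}\sum_{0\le t<m}G(\pm t/m)$. As $m\to\infty$, these converge to
$\int_0^1G(\pm u)\,du$, which is positive definite because $K>0$ near zero. This
gives \eqref{e:E} for all large $m$. In Section~\ref{s:adapt}, the remaining
values $m=4^{\ell-1}$ produce only finitely many matrices $B_i$, all positive
definite. So one $\lambda_0$ serves the whole grid.
\end{remark}

\section{Proofs of the theorems}\label{a:proofs}
\subsection{Proofs for Sections~\ref{s:test} and~\ref{s:comp}}

\begin{proof}[Proof of Theorem~\ref{t:minimax}(i) and Theorem~\ref{t:time}]
Write $h=h_n$ and $\eta=\eta(h)$. For large $n$ we have $2/n\le h\le1/6$ and
$N/\alpha\le n^2$, so that $q_{ij}\le2A_1\eta+A_1Lh^\beta$. By
Lemma~\ref{l:lpe}, condition \eqref{e:budget} holds with $\delta=1/n$ and
\[
\theta=\begin{cases}
(A_1+2)Lh^\beta+3A_1\eta,&p=0,\\
2A_1Lh^\beta+3A_1\eta,&p=1.
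\end{cases}
\]
We check \eqref{e:cond} for $\gamma=\gamma_n$. For $p=0$ it is immediate from
\eqref{e:gamma}. For $p=1$, the inequalities $\mu_2\le K_{\max}$ and
$K_{\max}\ge1/2$ turn \eqref{e:bw} into $Lh^\beta\le\eta/2$. Since
$5\le A_1\le A_2$, we get $\theta+5Lh^\beta\le5A_1\eta\le\gamma_nh$.

Let $f\in\F_\beta(2\gamma_n)$. By Proposition~\ref{p:main}, FOMT rejects within
$r_*\le r$ rounds with probability at least $1-\alpha/2-1/n$, which exceeds
$1-\alpha$ for large $n$.

An estimate costs $O(nh)$ steps, so a round costs $O(nhR\log n)$ steps.
Multiplying by $r=O(1/h)$ and by $r_*=O(1/\eps_{p,\gamma_n}(f))$ gives the two
runtime bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minimax}(ii)]
Let $\psi(u)=\sin^2(u/2)\,\1\{0\le u\le2\pi\}$. Both $\psi$ and $\psi'$ are
$1$-Lipschitz on $\R$ and take values in an interval of length one. Hence
\[
|\psi^{(p)}(u)-\psi^{(p)}(v)|\le|u-v|\wedge1\le|u-v|^{\beta-p}.
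\]
Define $b$ by $Lb^\beta=\eta(b)/7$, put
$Q=\floor{1/(2\pi b)}\gtrsim(n/\log n)^{1/5}$, and consider
\[
\psi_j(x)=Lb^\beta\,\psi\bigl(x/b-2\pi(j-1)\bigr),\qquad j\in[Q].
\]
Since $\psi$ falls from $1$ to $0$ and $\min\psi'=-1/2$, each $\psi_j$ lies in
$\F_\beta(Lb^{\beta-p}/2)$. It thus lies in $\F_\beta(c\Delta_{\beta,n})$ for
every $0<c\le\frac L2\bigl(\frac\sigma{7L}\bigr)^{2(\beta-p)/(2\beta+1)}$. Fix
such a $c$ below $C$.

Let $\Lambda_j=d\P_{\psi_j}/d\P_0$. These likelihood ratios depend on disjoint
sets of observations, so under $\P_0$ they are independent, with mean one. For
large $n$, each $\psi_j$ is nonzero at no more than $7nb$ design points, whence
\[
\E_0\Lambda_j^2=\exp\Bigl(\sigma^{-2}\sum_i\psi_j(x_i)^2\Bigr)
\le\exp\bigl(7nb\,L^2b^{2\beta}/\sigma^2\bigr)=n^{1/7}.
\]
With $\bar\Lambda=Q^{-1}\sum_j\Lambda_j$, the Cauchy--Schwarz inequality gives
\[
\min_j\P_{\psi_j}(\Psi=1)-\P_0(\Psi=1)
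\le\E_0\bigl[\Psi(\bar\Lambda-1)\bigr]
\le\sqrt{\Var_0\bar\Lambda}\le\sqrt{n^{1/7}/Q}\to0 .
\]
The claim follows because $0\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
Fix $f\in H$ and $i<j$.

\emph{Mean.} By Lemma~\ref{l:lpe}, $\E(\hat f_i-\hat f_j)\le A_1Lh^\beta$.
Suppose that $x_i,x_j\in[h,1-h]$. Then neither window is truncated, and
$B_i=B_j$ is diagonal by the symmetry of $K$. So
$w_{i,i+t}=w_{j,j+t}\ge0$ for $|t|<m$, and
\[
\E(\hat f_i-\hat f_j)=\sum_{|t|<m}w_{i,i+t}(f_{i+t}-f_{j+t})\le0 .
\]

\emph{Variance.} We claim that $\sigma\norm{w_i-w_j}_2\le s_{ij}$. By
Lemma~\ref{l:lpe}(i) and the triangle inequality, it suffices to show
$\norm{w_i-w_{i+1}}_2\le A_1A_2m^{-3/2}$ for all $i<n$. By \eqref{e:weights},
\[
m(B_i-B_{i+1})=G\bigl((n-i)/m\bigr)-G(-i/m).
\]
Both matrices on the right have spectrum in $[0,2K_{\max}]$. Therefore
$B_i^{-1}-B_{i+1}^{-1}=B_i^{-1}(B_{i+1}-B_i)B_{i+1}^{-1}$ has operator norm at
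most $2K_{\max}/(\lambda_0^2m)$. The function $F$ is bounded by
$\sqrt2K_{\max}$ and is $(2L_K+K_{\max})$-Lipschitz. Hence
\[
m^2|w_{ik}-w_{i+1,k}|
\le\frac{2L_K+K_{\max}}{\lambda_0}+\frac{2\sqrt2K_{\max}^2}{\lambda_0^2}
\le\frac{A_2}4+\frac{A_1^2}{64}\le\frac{A_1A_2}3 .
\]
At most $6m$ of these differences are nonzero, which proves the claim. The
Gaussian tail bound now gives
$\P_f(\hat f_i-\hat f_j\ge q_{ij})\le\alpha/N$.

\emph{Number of pairs.} On each side of $I$, the scales $k\le2$ yield at most
four distinct pairs. All scales together thus yield at most
$4+R(\log_2n-1)\le20\log n\,\log_2n$. So the $r$ rounds list at most $N$
distinct pairs. They are independent of the data, and a union bound conditional
on them completes the proof.
\end{proof}

\subsection{Proof for Section~\ref{s:adapt}}
\begin{proof}[Proof of Theorem~\ref{t:adapt}]
Let $\ell_*$ be the largest $\ell\le M$ with $Lh_\ell^\beta\le\eta(h_\ell)$. It
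exists for large $n$. Write $h_*=h_{\ell_*}$ and $\tau_*=\tau_{\ell_*}$. The
grid is geometric and $h_M\asymp(\log n/n)^{1/5}$, so
$h_*\asymp(\log n/n)^{1/(2\beta+1)}$ and $\tau_*\asymp h_*^\beta$.

The conclusions of Lemma~\ref{l:lpe} hold at every $h_\ell$. (The assumption on
the order was used only for the bias, which vanishes when
$\hat f_{\ell,i}=Y_i$.) By \eqref{e:tau}, with probability at least $1-M/n$,
\[
|\hat f_{\ell,i}-f_i-b_{\ell,i}|\le\tau_\ell
\qquad\text{for all }\ell\le M\text{ and }i\in[n].
\]
We work on this event. For $\ell\le\ell_*$ we also have
$|b_{\ell,i}|\le\tau_\ell$, and so $|\hat f_{\ell,i}-f_i|\le2\tau_\ell$. Since
$\tau_\ell$ decreases in $\ell$, every round has $\bar\ell\ge\ell_*$. The
stopping rule then gives
\begin{equation}\label{e:lepski}
|\hat f_{\bar\ell,i}-f_i|
\le|\hat f_{\bar\ell,i}-\hat f_{\ell_*,i}|+|\hat f_{\ell_*,i}-f_i|
\le6\tau_*\qquad(i\in\A).
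\end{equation}
For large $n$ we have $N/\alpha\le n^2$, so the thresholds are at most
$2A_1\eta(h_*)\le4\tau_*$. Thus \eqref{e:budget} holds with $\theta=16\tau_*$.
For a large constant $C'$, condition \eqref{e:cond} holds with $h=h_*$ and
$\gamma=\gamma_n'$. Moreover, $r_*=O(1/h_*)=o(r)$. By
Proposition~\ref{p:main}, A-FOMT rejects within
$r_*=O(1/\eps_{p,\gamma_n'}(f))$ rounds with probability at least
$1-\alpha/2-M/n$.

A round costs $O(nh_{\bar\ell}(\log n)^2)$ steps, by summing a geometric series.
As $h_{\bar\ell}\le h_M$, the first two runtime bounds follow.

If $f$ is self-similar and $|\A|\ge(\log n)^2$, then \eqref{e:lepski} gives
$c_0h_{\bar\ell}^\beta\le\max_{i\in\A}|b_{\bar\ell,i}|\le7\tau_*$. So
$h_{\bar\ell}=O(h_*)$, which yields the last bound. It remains to check the size
of $\A$. For large $n$, on the longer side of $I$, a round makes at least
$T=\ceil{(\log n)^2}+2$ draws from ranges of size at least $\sqrt n$. Among $T$
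of these draws, the probability that three repeat earlier values is at most
$T^3(T/\sqrt n)^3=o(1/n)$. Hence $|\A|\ge(\log n)^2$ in all rounds with
probability $1-o(1)$.
\end{proof}

\end{document}
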